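\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\PS}{Pm|size_j\in S|C_{\max}}

\title{Complexity Dichotomies for Parallel Task Scheduling\\ with Restricted Job Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henning, Jansen, Rau and Schmarje proved that Parallel Task Scheduling is strongly NP-complete on four machines. We show that this remains true if a single job needs three machines and all others need at most two. This is optimal, since without that job the problem has a pseudo-polynomial algorithm. We then fix the number of machines $m$ and a set $S$ of allowed job sizes, and determine whether the problem is pseudo-polynomial or strongly NP-complete. The classification is complete whenever $1\in S$, or $|S|=2$, or $m\ge 4\max S$. In particular, the sizes $1$ and $2$ suffice for strong NP-completeness on five machines.
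\end{abstract}

\section{Introduction}
An instance of Parallel Task Scheduling consists of $m$ identical machines and a set $J$ of jobs. Job $j$ has a processing time $p(j)\in\mathbb N$ and a \emph{size} $q(j)\le m$, the number of machines that it occupies simultaneously. A schedule gives each job an integral start time. It is feasible if the sizes of the running jobs never add up to more than $m$. In that case the jobs can be assigned to machines greedily, in order of their start times. The goal is to minimize the makespan. For a constant $m$ and a fixed set $S\subseteq\{1,\dots,m\}$, we write $\PS$ for the problem in which all sizes belong to $S$. Its decision version, which is in NP, asks for a schedule with makespan at most $W$.

\paragraph*{Related Work}
\subparagraph*{Parallel Task Scheduling:}
Du and Leung \cite{DL} gave pseudo-polynomial algorithms for $m\le3$ and proved strong NP-hardness for $m\ge5$. Henning, Jansen, Rau and Schmarje \cite{HJRS} settled the remaining case $m=4$. Their reduction uses the sizes $1$, $2$ and $3$, and it gains control over the machines through a number of jobs of size $3$ that is linear in the input. Jansen and Kahler \cite{JK} later sped up the algorithms for two and three machines. Approximation schemes exist for every constant $m$ \cite{ABKM,JP}, and \cite{EJOP} gives a recent overview. We know of no earlier classification by job sizes.

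\subparagraph*{Dedicated Machines and Packing:}
If the machines of every job are prescribed, strong NP-hardness starts at three machines \cite{HVV}. Kellerer and Strusevich \cite{KS} studied dedicated machines that share one exclusive resource, and a structure of this kind appears in our second reduction. The reduction of \cite{HJRS} also excludes pseudo-polynomial ratios below $5/4$ for Strip Packing and for Demand Strip Packing, unless $P=NP$. Both bounds are matched up to $\varepsilon$ \cite{JR,JRT}.

\paragraph*{New Results}
Our first result strengthens the main theorem of \cite{HJRS}.

\begin{theorem}\label{thm:one}
$P4|size_j|C_{\max}$ is strongly NP-complete even if exactly one job has size $3$ and all other jobs have size $1$ or $2$.
\end{theorem}

The next theorem shows that this job cannot be removed. It covers every number of machines and every set of sizes that allows sequential jobs.

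\begin{theorem}\label{thm:unit}
Let $1\in S$. Then $\PS$ is solvable in pseudo-polynomial time if $S\subseteq\{1,m-1,m\}$, or if $m=4$ and $S\subseteq\{1,2,4\}$. In all other cases it is strongly NP-complete.
\end{theorem}

Now consider two arbitrary sizes $a<b\le m$, and let $r:=\lfloor m/a\rfloor$ and $k:=\lfloor m/b\rfloor$. For integers $x,y\ge0$, the inequality $x/r+y/k\le1$ implies $xa+yb\le m$. We call $(m,a,b)$ \emph{harmonic} if the converse holds as well.

\begin{theorem}\label{thm:two}
Let $S=\{a,b\}$. Then $\PS$ is solvable in pseudo-polynomial time if
\begin{enumerate}
\item[(i)] $m<b+\min\{b,2a\}$, or
\item[(ii)] $(m,a,b)$ is harmonic, and $r-k\le1$ or $(r,k)\in\{(4,2),(5,2),(5,3)\}$.
\end{enumerate}
In all other cases it is strongly NP-complete.
\end{theorem}

The complexity is not monotone in $m$. For the sizes $3$ and $5$, the pseudo-polynomial cases are $m\le10$, $m=12$ and $m=15$. For an arbitrary set of sizes, Theorem \ref{thm:two} settles all but finitely many $m$.

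\begin{corollary}\label{cor}
Let $m\ge4\max S$ and $a:=\min S$. If $(m,a,b)$ satisfies (ii) for every $b\in S\setminus\{a\}$, then $\PS$ is solvable in pseudo-polynomial time. Otherwise it is strongly NP-complete.
\end{corollary}

\paragraph*{Notation}
For a set $K$ of jobs, $p(K)$ is their total processing time. A \emph{slot} is an interval $[t,t+1)$ with integral $t$. A \emph{track} is a set of jobs that do not overlap in time. If at most $r$ jobs run at any time, then the jobs can be split into $r$ tracks.

Both reductions start from positive integers $\iota_1,\dots,\iota_N$ with sum $zD$, and ask whether they can be split into $z$ parts of sum $D$. This problem contains 3-Partition and is therefore strongly NP-complete \cite{GJ}. Adding the number $D$ and increasing $z$ by one does not change the answer.

As in \cite{HJRS}, we write the processing times and $W$ in a large base $Q$. We use a constant number of polynomially bounded \emph{digits}, which may be negative. Let $Q$ be $100|J|$ times the sum of the absolute values of all digits. Then all numbers are polynomially bounded, and the sign of each is the sign of its leading digit. Moreover, every equation between these numbers with coefficients in $\{-4,\dots,4\}$ holds digit by digit. Each $\iota_i$ becomes a \emph{partition job}, whose \emph{partition digit} is $\iota_i$ and whose other digits are $0$. The remaining jobs are \emph{structure jobs}.

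The following lemma is used for both hardness and algorithms. Its proof is the classical Euler tour argument for equitable colorings \cite{dW}.

\begin{lemma}\label{lem:cycle}
In a feasible schedule on four machines with sizes $1$ and $2$, the jobs can be assigned to the machines so that each job of size $2$ uses one even and one odd machine.
\end{lemma}
\begin{proof}
Fill all idle time with unit jobs of size $1$. Form a multigraph on the points in time, in which each job of size $1$ is an edge between its start and its end. An even number of these jobs runs in every slot, so all degrees are even. Orient the edges along Euler tours, and color each job by whether its edge points forward or backward. Every cut is crossed equally often in both directions. Hence a slot with $h$ jobs of size $2$ contains $2-h$ jobs of each color. Each color class, together with all jobs of size $2$, therefore splits into two tracks. These are the even and the odd machines, respectively.
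\end{proof}

\paragraph*{Organization of this Paper}
Section \ref{sec:one} proves Theorem \ref{thm:one}, and Section \ref{sec:two} identifies two hard patterns with two sizes. In both sections we first define the jobs, then turn a partition into a schedule, and then recover a partition from a schedule. Section \ref{sec:alg} contains the algorithms. Section \ref{sec:class} combines these results into the classifications.

\section{Hardness with a Single Job of Size Three}\label{sec:one}

\paragraph*{Construction}
We number the machines modulo $4$ and let $n:=4z$. The structure jobs are the arcs of a digraph with vertices $u_0,\dots,u_n,v_0,\dots,v_n$, where $u_1$ and $v_0$ are identified. We also write $v_{-1}:=u_0$ and $u_{n+1}:=u_{n+2}:=v_n$.
\begin{center}
\begin{tabular}{l|llll}
job & arc & range & size & intended machines\\\hline
$C$ & $(u_0,v_0)$ & & $3$ & $0,1,2$\\
$B_i$ & $(u_i,v_i)$ & $1\le i\le n$ & $2$ & $i,\ i+1$\\
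short link & $(v_i,u_{i+1})$ & $1\le i\le n-1$ & $1$ & $i+1$\\
long link & $(v_i,u_{i+3})$ & $-1\le i\le n-1$ & $1$ & $i$
\end{tabular}
\end{center}
The arcs intended for one machine form a path from $u_0$ to $v_n$. The \emph{residue} of $B_i$ is $i\bmod4$. The partition jobs have size $1$.

We need three cycles of the underlying undirected graph. The links and $C$ form a cycle $\Gamma$, which consists of the two paths
\[
u_0,v_0,u_3,v_2,u_5,\dots,v_{n-2},v_n\qquad\text{and}\qquad u_0,u_2,v_1,u_4,v_3,\dots,v_{n-1},v_n .
\]
In $\Gamma$, we give the sign $+$ to $C$ and to the links of the even machines, and the sign $-$ to the other links. The paths of machines $0$ and $2$, without $C$, form a cycle $\Gamma_{02}$. The paths of machines $1$ and $3$ form a cycle $\Gamma_{13}$. In these two cycles, the arcs of machines $0$ and $1$ have sign $+$ and the others have sign $-$. In all three cases, the sign records whether a traversal of the cycle passes the arc forward or backward.

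Each digit is defined by a potential $\varphi$ on the vertices. The arc $(x,y)$ gets the digit $\varphi(y)-\varphi(x)$, and $W$ gets $\varphi(v_n)-\varphi(u_0)$. There are six digits, listed from the most significant one.
\begin{itemize}
\item \emph{Order digit.} The potential increases by one along $u_0,v_0,v_1,u_2,v_2,\dots,u_n,v_n$. This makes all processing times positive.
\item \emph{Three cycle digits.} For each of the three cycles, choose the values of its $\ell$ arcs so that the signed value is $1-\ell$ for one arc and $1$ for the others. The signed values add up to zero, so they come from a potential on the cycle, which we extend by zero. In this digit,
\begin{equation}\label{eq:all}
\text{a subset of the cycle has signed sum $0$ only if it is empty or the whole cycle.}
\end{equation}
\item \emph{Level digit.} Let $\varphi(v_i)$ be $1$ for even $i$ and $0$ for odd $i$, and let $\varphi(u_i):=\varphi(v_{i-1})$ for $0\le i\le n$, with $\varphi(u_0)=0$. Then $C$ has value $1$ and $B_i$ has value $(-1)^i$. All links have value $0$, except for the last link of machine $3$, which has value $1$.
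\item \emph{Partition digit.} Let $\varphi(u_0)=0$. For $0\le i<z$, the vertices $u_{4i+1}$, $v_{4i+1}$ and $u_{4i+4}$ get the potential $iD$. The vertices $u_{4i+2},v_{4i+2},u_{4i+3},v_{4i+3},v_{4i+4}$ get $(i+1)D$. Afterwards we lower the value of the $z$ short links of machine $2$ from $D$ to $0$. Now all structure jobs of machine $2$ have value $0$. On machine $1$, the jobs of residue $0$ have value $D$ and all others have value $0$.
\end{itemize}
The total work $\sum_j p(j)q(j)$ equals $4W$.

\paragraph*{Partition to Schedule}
Let each machine process its path in order, and insert one part of the partition after each short link of machine $2$. Every structure job then starts at the time given by the potentials of its tail, on all of its machines. The makespan is $W$.

\paragraph*{Schedule to Partition}
Let a schedule with makespan at most $W$ be given. It has no idle time.

\begin{lemma}\label{lem:assign}
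We may assume that the structure jobs run on their intended machines, that the partition jobs run on machine $2$, and that $C$ precedes all jobs $B_i$.
\end{lemma}
\begin{proof}
Regard $C$ as a job of size $2$ together with a job of size $1$, and apply Lemma \ref{lem:cycle}. Rotate the numbering so that $C$ uses both even machines. The alternating sum of the four loads is zero, and every $B_i$ cancels in it. Consider the digit of $\Gamma$, and subtract this equation from the one given by the intended assignment. We find that the links on machines of the wrong parity have signed sum zero. This set does not contain $C$, so it is empty by \eqref{eq:all}.

Now every arc of $\Gamma_{02}$ lies on exactly one even machine, and $C$ lies on both. The two loads are equal. By the same argument, either all arcs of $\Gamma_{02}$ are on their intended machines or none is. In the second case we exchange the names of machines $0$ and $2$. We treat $\Gamma_{13}$ in the same way.

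In the partition digit, the structure jobs already fill machines $0$, $1$ and $3$. So the partition jobs run on machine $2$. Finally, $C$ starts at the same time on machines $0$ and $2$, so the arcs of $\Gamma_{02}$ that precede $C$ have signed sum zero. Thus $C$ precedes all of them or follows all of them. In the second case we reverse time.
\end{proof}

\begin{lemma}\label{lem:order}
Sorted by start time, the jobs of size $2$ have the residues $1,2,3,0,1,2,3,0,\dots$.
\end{lemma}
\begin{proof}
Two such jobs of different parity share a machine, so they do not overlap. A \emph{phase} is a maximal run of jobs of equal parity in the sorted order.

\begin{claim}
In every phase except possibly the last, all jobs have the same residue.
\end{claim}

Suppose not, and let $B$ and $B'$ be the last jobs of the two residues in such a phase. Together they use each machine once. Let $K_\mu$ be the set of structure jobs on machine $\mu$ up to and including $B$ or $B'$. We ignore the partition digit. The two machines of $B$ have the same value $p(K_\mu)$, and so do the two machines of $B'$. Hence $\sum_\mu(-1)^\mu p(K_\mu)=0$.

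A job $B_i$ lies in the sets of both of its machines or of neither. This is clear if it has the parity of the phase. Otherwise it lies in them exactly if it belongs to an earlier phase. So these jobs cancel, and the arcs of $\Gamma$ in $\bigcup_\mu K_\mu$ have signed sum zero. As $C$ is among them, \eqref{eq:all} shows that all links lie in $\bigcup_\mu K_\mu$.

The first job $B''$ of the next phase shares one machine with $B$ and one with $B'$. On these machines, no structure job is left to run in between. Thus all four values $p(K_\mu)$ are equal. In particular, the arcs of $\Gamma_{02}$ in $K_0\cup K_2$ have signed sum zero. They include $B$ but not $B''$, which contradicts \eqref{eq:all} and proves the claim.

Next, consider the start of a job $B_i$, and let $\#_\rho$ be the number of completed jobs of residue $\rho$. The level digit of this time can be computed on either machine of $B_i$. On machines $0,1,2,3$ it is
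\[
1+\#_0-\#_3,\qquad 1+\#_0-\#_1,\qquad 1+\#_2-\#_1,\qquad \#_2-\#_3+\omega,
\]
respectively, where $\omega\in\{0,1\}$. Comparing the two machines gives
\begin{equation}\label{eq:level}
\#_1-\#_3\in\{0,1\}\ \text{ for even $i$},\qquad \#_2-\#_0\in\{0,1\}\ \text{ for odd $i$},\qquad \#_2=\#_0\ \text{ for $i\equiv1$}.
\end{equation}
By the claim, a phase other than the last changes one of these two differences by plus or minus its number of jobs. So it consists of a single job. Since there are $n/2$ jobs of each parity, the last phase consists of a single job too, and the parities alternate. By \eqref{eq:level}, the odd residues appear as $1,3,1,3,\dots$ and the even ones as $2,0,2,0,\dots$. The sequence cannot begin with $2,1$, by the last equation in \eqref{eq:level}.
\end{proof}

When the $i$-th job of residue $1$ starts, machine $1$ has completed exactly $i-1$ jobs of residue $0$. The partition digit of this time is therefore $(i-1)D$. So the partition jobs that precede this job on machine $2$ have total length $(i-1)D$, for each $i=1,\dots,z$. This splits the partition jobs into $z$ parts of sum $D$ and proves Theorem \ref{thm:one}.

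\section{Hardness with Two Job Sizes}\label{sec:two}

\begin{lemma}\label{lem:hard}
For $S=\{a,b\}$ with $a<b$, the problem $\PS$ is strongly NP-hard if
\begin{enumerate}
\item[(H1)] $a+2b\le m<\min\{2a+2b,\ 3b\}$, or
\item[(H2)] $2a+b\le m<\min\{3a+b,\ a+2b\}$ and $m<\max\{2b,\ 4a\}$.
\end{enumerate}
\end{lemma}

We prove both cases with one reduction. Apart from short moments, one \emph{solo} job and two \emph{duo} jobs will run at every time. Under (H1), solo jobs have size $a$, duo jobs have size $b$, and $\theta:=-1$. Under (H2), solo jobs have size $b$, duo jobs have size $a$, and $\theta:=1$. The partition jobs are solo jobs.

\paragraph*{Construction}
We may assume that $z\equiv4\pmod6$, and we let $n:=z/2$. The intended schedule has $z$ consecutive time intervals and three tracks, numbered modulo $3$. For $1\le i\le z$, a solo job $s_i$ runs in interval $i$ on track $i$. For $0\le i\le z$, a duo job $w_i$ spans the intervals $i$ and $i+1$ on track $i-1$. The jobs $w_0$ and $w_z$ span only one interval.

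The five most significant digits are the \emph{main digits}. We first define them for the intervals.
\begin{itemize}
\item The \emph{length digit} is $n+1-i$ for interval $2i-1$, and $i$ for interval $2i$.
\item There are three \emph{counting digits}, numbered modulo $3$. Interval $i$ has value $1$ in counting digit $i$ and value $0$ in the other two.
\item The \emph{partition digit} of every interval is $D$.
\end{itemize}
A duo job gets the sum over its intervals, and $W$ gets the sum over all intervals. The job $s_i$ gets the digits of interval $i$, but with partition digit $0$. The length digit of $w_i$ is thus $n$ for even $i$ and $n+1$ for odd $i$, and that of $W$ is $n(n+1)$.

They are followed by four \emph{minor digits}, which are $0$ for $W$.
\begin{itemize}
\item The \emph{gap digit} has place value $Q^3$. A duo job gets $\theta$ for each of its ends that lies in the interior of the intended schedule. The job $s_i$ gets $-\theta$ for each end of interval $i$ that lies in the interior.
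\item Each track has its own \emph{track digit}. All structure jobs of this track but one have value $1$, and the last one has the value that makes the sum zero. All other jobs have value $0$.
\end{itemize}
The minor digits add up to zero on each track, and $p(J)=3W$. Let $L:=Q^4$. We write $W=L\tau$ and $p(j)=L\pi(j)+\varepsilon(j)$, where the positive integer $\pi(j)$ comes from the main digits. By the choice of $Q$, the total error $E:=\sum_j|\varepsilon(j)|$ satisfies $(2z+4)E<L/4$. The values $\pi(j)$ add up to $\tau$ for the solo jobs and to $2\tau$ for the duo jobs.

\paragraph*{Partition to Schedule}
Process each track in the intended order without idle time, and insert the $i$-th part of the partition after $s_i$. Let $t_i$ be the end of interval $i<z$ according to the main digits. Up to errors smaller than $Q^3/2$, the $i$-th group of solo jobs ends at $t_i-\theta Q^3$, and the next group starts at $t_i+\theta Q^3$. So three jobs run at every time. At least one of them is a solo job under (H1), and at most one under (H2). In both cases the schedule is feasible and has makespan $W$.

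\paragraph*{Schedule to Partition}
Let a schedule with makespan at most $W$ be given.

\begin{lemma}\label{lem:three}
At most three jobs run at any time.
\end{lemma}
\begin{proof}
Assume (H1). At most two duo jobs run at a time, and their total length is at least $2W-E$. So fewer than two of them run for a total time of at most $E$. As $2a+2b>m$, two solo jobs can overlap for at most $E$ time units. Any four simultaneous jobs include three solo jobs. Two of these extend by at least $(L-E)/2>E$ in the same direction, a contradiction.

Assume (H2). If $m<4a$, there is nothing to show. Otherwise $m<2b$, so the solo jobs do not overlap, and they cover all but at most $E$ time units. Since $3a+b>m$, three duo jobs run together for a total time of at most $E$, and any four simultaneous jobs are duo jobs.

Cut $E$ time units off both ends of each duo job. The shortened jobs split into two tracks. On each of them the values $\pi(j)$ add up to at most $\tau$, since $L(\tau+1)-(2z+3)E>W$. Hence both sums equal $\tau$. Now compare each job with the shortened jobs before and after it on its track. This shows that its start and its end lie within $(2z+4)E<L/4$ of $L$ times the corresponding partial sums of $\pi$.

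If four duo jobs ran at once, they would be two consecutive jobs from each track. The two tracks would then have a common partial sum strictly between $0$ and $\tau$. In the length digit, however, each track adds up to $n(n+1)$, with terms $n$ and $n+1$. So one track has only terms $n$, the other has only terms $n+1$, and no such partial sum exists.
\end{proof}

As $p(J)=3W$, the jobs split into three tracks without idle time. By the track digits, structure jobs that are intended for the same track stay together. By the length digit, the three groups lie on different tracks. So we may assume that all structure jobs lie on their intended tracks.

Keep the order on each track, and replace $p$ by $\pi$. The three jobs in slot $[t,t+1)$ of this rounded schedule run together at time $L(t+\frac12)$ in the given schedule. At least one of them is a solo job under (H1), and at most one under (H2). The solo jobs have total length $\tau$, so every slot contains exactly one solo job and two duo jobs.

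A \emph{run} is a maximal interval of the rounded schedule in which the solo jobs stay on one track. Let $t$ be an endpoint of a run, and let $\#_\mu$ be the number of jobs $s_i$ that track $\mu$ has completed by time $t$. Since the solo jobs tile $[0,t)$, the numbers $\#_\mu$ are the counting digits of $t$.

At least two tracks have a job boundary at $t$, and we can compute the digits of $t$ on each of them. On track $\mu$, only duo jobs contribute to the counting digits $\mu+1$ and $\mu+2$. They contribute equally to both, with two exceptions: $w_0$ on track $2$ and $w_z$ on track $0$ contribute only to counting digit $1$. The tracks $1$, $2$ and $0$ therefore give
\[
\#_2=\#_0,\qquad \#_1-\#_0\in\{0,1\},\qquad \#_1-\#_2\in\{0,1\},
\]
respectively. Any two of these statements imply the last two. A run that contains $h$ of the jobs $s_i$ changes one of the two differences by $\pm h$. Hence $h\le1$.

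Finally, a duo job ends at $t$ unless $t=0$, and whenever a duo job starts at a positive time, another one ends. So $[0,t)$ can be tiled by duo jobs. The partition digit of a duo job is $D$ times the sum of its counting digits. Thus the partition digit of $t$ is $(\#_0+\#_1+\#_2)D$, and the partition jobs in a run add up to $hD$. This yields $z$ parts of sum $D$ and proves Lemma \ref{lem:hard}.

\section{Pseudo-Polynomial Algorithms}\label{sec:alg}
Like Du and Leung \cite{DL}, we bring schedules into a normal form and then use dynamic programming. A \emph{row} is a set of jobs of equal size that are processed back to back. Suppose that every schedule can be rearranged into a constant number of rows without increasing the makespan. Then the following algorithm is pseudo-polynomial. For each choice of the sizes of the rows, compute all attainable vectors of row lengths, adding one job at a time. For each vector, try all start times of the rows up to $p(J)$.

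In this section $S=\{a,b\}$. Jobs of size $a$ are \emph{small} and jobs of size $b$ are \emph{large}. We fix a feasible schedule with makespan $W$.

We use the following observation three times. Suppose that at most $x$ small jobs run at any time in an interval $I$, and that at most $c$ of the small jobs meeting $I$ are not contained in $I$. Split the small jobs meeting $I$ into $x$ tracks. Then $x-c$ of these tracks lie inside $I$. We say that we \emph{peel} them off.

\begin{lemma}\label{lem:i}
In case (i) of Theorem \ref{thm:two}, a constant number of rows suffices.
\end{lemma}
\begin{proof}
If $a+b>m$, the large jobs run alone. We put them first, followed by $r$ rows of small jobs. Otherwise a large job runs beside at most one other job, which is small. Peel $r-2$ tracks off each maximal interval without large jobs. The remaining jobs split into two tracks, whose large jobs have total lengths $\ell_1$ and $\ell_2$. Move the large jobs of the first track to its beginning, and those of the second track to its end. The large jobs did not overlap each other or any peeled job. So they still do not overlap, and the $r-2$ peeled tracks fit into $[\ell_1,W-\ell_2)$.
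\end{proof}

From now on, $(m,a,b)$ is harmonic. \emph{Left rows} start at time $0$, and \emph{right rows} end at time $W$. Numbers $h_1,\dots,h_r\ge0$ \emph{support} $k$ rows if, for every $y\le k$, at least $\lceil yr/k\rceil$ of them are at least the length of the $y$-th longest row. Rows may be empty.

\begin{lemma}\label{lem:layout}
Distribute the small jobs to sets $T_1,\dots,T_r$, and the large jobs to $k$ left and $k$ right rows. Suppose that $(h_\mu)$ supports the left rows, $(h'_\mu)$ supports the right rows, and $h_\mu+h'_\mu\le W-p(T_\mu)$ for all $\mu$. Then there is a schedule with $r+2k$ rows and makespan at most $W$.
\end{lemma}
\begin{proof}
Process $T_\mu$ as a row inside $[h_\mu,W-h'_\mu)$. Suppose that $y$ left and $y'$ right rows run at time $t$. Then at least $yr/k$ indices satisfy $h_\mu>t$, and at least $y'r/k$ other indices satisfy $h'_\mu\ge W-t$. So the number $x$ of running small jobs satisfies $x/r+(y+y')/k\le1$.
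\end{proof}

\begin{lemma}\label{lem:ii}
If $r-k\le1$ or $(r,k)\in\{(4,2),(5,2)\}$, a constant number of rows suffices.
\end{lemma}
\begin{proof}
If $r=k$, split the jobs into $r$ tracks and sort each track by size.

Let $r=k+1$. At most $r-1$ jobs run whenever a large job does. Add a dummy job for each maximal interval in which large jobs run, and split all jobs into $r$ tracks. Let track $1$ have the least load of small jobs. Move each large job of track $1$ to the track of the dummy job that covers it, and delete the dummy jobs. The large jobs of each track $\mu\ge2$ form a left row, and $h_\mu$ is its length. Let $h_1:=\max_{\mu\ge2}h_\mu$, which fits on track $1$ by its choice. Since $\lceil yr/k\rceil=y+1$, Lemma \ref{lem:layout} applies with empty right rows.

Let $(r,k)=(4,2)$. We may regard the sizes as $1$ and $2$ on four machines and apply Lemma \ref{lem:cycle}. The large jobs on the machines $\{0,1\}$ and $\{2,3\}$ form the two left rows. Those on $\{1,2\}$ and $\{3,0\}$ form the two right rows. Each machine $\mu$ belongs to one left and one right row, and their lengths are $h_\mu$ and $h'_\mu$.

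Let $(r,k)=(5,2)$. At most two small jobs cross each end of a maximal interval without large jobs. Peel one track off each such interval, and call their union $T_5$. The rest is a schedule of the previous kind. Let $h_5$ and $h'_5$ be the lengths of its longest left and its longest right row. These two rows share a machine, so their jobs overlapped neither each other nor $T_5$. Hence $h_5+h'_5\le W-p(T_5)$, and Lemma \ref{lem:layout} applies.
\end{proof}

\begin{lemma}\label{lem:53}
If $(r,k)=(5,3)$, a constant number of rows suffices.
\end{lemma}
\begin{proof}
Beside $0,1,2,3$ large jobs there is room for $5,3,1,0$ small jobs. To support three rows, we need two numbers for the longest row, two more for the second, and one for the third.

\smallskip\noindent\emph{Step 1: An auxiliary schedule with sizes $1$ and $2$.}
Call a slot \emph{full} if three large jobs run in it. Relate two full slots if some large job runs in both. A \emph{block} is the smallest interval that contains a class of the transitive closure of this relation. Blocks are disjoint, and a large job meets at most one block. A small job that meets a block lies inside it. Each maximal interval of non-full slots within a block is spanned by a single large job.

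Fix a block. Peel one track off each maximal subinterval in which exactly one large job runs, and call the peeled jobs \emph{extra}. The other jobs meeting the block split into three tracks. Each track has a large job in the first slot and in the last slot of the block. Let track $i$ span $[s_i,t_i)$, and let its large jobs have total length $\ell_i$, where $\ell_1\ge\ell_2\ge\ell_3$. Throughout each extra job, track $1$ or track $2$ is free of large jobs. So the extra jobs split into sets $E_1$ and $E_2$ with $p(E_i)\le t_i-s_i-\ell_i$.

Merge the large jobs of track $i$ into one job that starts at $s_i$, and let the small jobs of the track follow it. For $i=1,2$, process $E_i$ in parallel with these small jobs. Do this for all blocks. Give size $2$ to the merged jobs of tracks $1$ and $2$, and to the large jobs that meet no block. Give size $1$ to all other jobs. The result is feasible on five machines. Indeed, the tracks need $2+2+1$ machines inside a block. Outside the blocks, the original schedule satisfies $x+2y\le5$ for $x$ small and $y$ large jobs, and a protruding track only uses the place of a large job.

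The three merged jobs of a block all run in its first slot, so each machine holds exactly one of them. The first two form a \emph{pair}. From now on, their \emph{lengths} are $\ell_1-\ell_3$ and $\ell_2-\ell_3$. A large job that meets no block keeps its length and is paired with an imaginary job of length $0$. For an assignment to the five machines, let $H_\mu$ be the total length of the paired jobs on machine $\mu$.

It suffices to distribute the paired jobs to three left and three right rows, with the two jobs of each pair in different rows on the same side, and to support the rows with $h_\mu+h'_\mu\le H_\mu$. We can then restore each block by putting its third merged job into the remaining row on the side of its pair. This adds $\ell_3$ to all three rows of that side, and we add $\ell_3$ to its five supporting numbers. Then Lemma \ref{lem:layout} applies.

\smallskip\noindent\emph{Step 2: Choosing the machines.}
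A paired job has \emph{excess} $\max\{0,\lambda-\lambda'\}$, where $\lambda$ is its length and $\lambda'$ is that of its partner. Other jobs have excess $0$. Fill all idle time with unit jobs. Among all sequences of jobs that tile $[0,W)$, choose one with minimal total excess and put it on machine $5$. Its jobs of size $2$ need one more machine. Assign these halves and all other jobs to machines $1,2,3,4$ by Lemma \ref{lem:cycle}, and rotate the numbering so that $H_2\ge H_1,H_3,H_4$.

The \emph{type} of a paired job is its set of machines, which is one of $12,23,34,14,15,25,35,45$. Give each imaginary job one of the first four types, disjoint from the type of its partner. Then the two types in every pair are disjoint. Let $e_{\mu\nu}$ be the total excess of the jobs of type $\mu\nu$. The jobs on machine $4$ also tile $[0,W)$, so $e_{14}+e_{34}+e_{45}\ge e_{15}+e_{25}+e_{35}+e_{45}$. In particular,
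\begin{equation}\label{eq:excess}
e_{25}\le e_{14}+e_{34}.
\end{equation}

\smallskip\noindent\emph{Step 3: A sufficient condition.}
We call the left rows and their lengths $X,Y,Z$, and the right ones $X',Y',Z'$. Jobs that use machine $5$ are always placed in $Z$ or $Z'$. We also split $H_\mu$ into a left share $g_\mu$ and a right share $g'_\mu$. Unless stated otherwise, a paired job counts toward the shares of its machines on the side where it is placed.

Let $Y_c$ and $Z_c$ be the contributions of a pair $c$ to $Y$ and $Z$. For $u\in\{3,4\}$, let $d_u$ be the sum of $Z_c-Y_c$ over the pairs on the left that contain type $u5$. All of these terms will be nonnegative. We require, for some choice of $\{u,v\}=\{3,4\}$,
\begin{equation}\label{eq:share}
g_1,g_2\ge X,\qquad g_3,g_4\ge Y,\qquad g_5\ge Z,\qquad g_u\ge Y+d_u,\qquad g_v\ge Z-d_u .
\end{equation}
On the right we require the same, with machines $1$ and $3$ exchanged.

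These conditions suffice. If $Z\le Y+d_u$, then $g_u$ is at least $Y$ and $Z$, while $g_v\ge Y$ and $g_5\ge Z$. Otherwise, exchange the entries in $Y$ and $Z$ of all pairs counted in $d_u$. The new rows have lengths $Y+d_u\le g_u$ and $Z-d_u\le g_v$, and $g_5$ is at least both. In either case we have, besides $X$, two rows $A\ge B$ such that $g_3,g_4,g_5$ are at least $A,A,B$ in some order. The numbers
\[
(h_1,\dots,h_5):=(X,\ \max\{X,B\},\ g_3,\ g_4,\ g_5)
\]
therefore support the left rows. Define $A'$, $B'$ and $h'_\mu$ symmetrically. For $\mu\ne2$, clearly $h_\mu+h'_\mu\le H_\mu$. For $\mu=2$, this follows from the maximality of $H_2$ and from
\[
X+X'\le H_2,\qquad B+X'\le H_3,\qquad X+B'\le H_1,\qquad B+B'\le H_4 .
\]

\smallskip\noindent\emph{Step 4: Placing the pairs.}
Consider the type of the strictly longer job of a pair, if there is one. The pair is \emph{critical} if this type is $25$, a \emph{left donor} if it is $34$, and a \emph{right donor} if it is $14$. For pairs that are not critical, the \emph{standard placement} puts the following pairs on the left:
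\begin{itemize}
\item $\{12,34\}$, $\{12,35\}$ and $\{12,45\}$, with type $12$ in $X$ and type $34$ in $Y$;
\item $\{34,15\}$ and $\{34,25\}$ if the job of type $34$ is at least as long as its partner, with that job in $Y$;
\item $\{14,35\}$ if the job of type $35$ is strictly longer, with type $14$ in $Y$.
\end{itemize}
The other pairs that are not critical are the mirror images of these under the exchange of machines $1$ and $3$. They are placed symmetrically on the right. Every pair in the list satisfies \eqref{eq:share} on its own, for both choices of $u$. A left donor satisfies the last inequality with a slack of at least its excess.

Let $\beta_{15}$ be the total length of the jobs of type $15$ in left donors, and let $\beta_{35}$ be that of the jobs of type $35$ in right donors. By symmetry, we may assume $\beta_{35}\le\beta_{15}$. Let $\gamma$ be the total length of the jobs of type $34$ in critical pairs.

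\emph{Case 1: $e_{25}+\gamma\le e_{14}+\beta_{15}$.}
Use the standard placement, and put the critical pairs on the right, with type $14$ in $Y'$ and type $34$ in $X'$. On the right, choose $u=4$ and $v=1$. The critical pairs violate only the last inequality, by $e_{25}+\gamma$ in total. The right donors provide a slack of at least $e_{14}$. The jobs counted in $\beta_{15}$ are not needed for $g_1\ge X$, so we move the amount $\beta_{15}$ from $g_1$ to $g'_1$. Now all conditions hold.

\emph{Case 2: $e_{25}+\gamma>e_{14}+\beta_{15}$.}
Put the critical pairs and the right donors on the left, with type $14$ in $X$ and the types $34$ and $23$ in $Y$. Use the standard placement for all other pairs, and choose $u=3$ and $v=4$. The specially placed pairs satisfy \eqref{eq:share} on their own, except possibly for two inequalities. Their contributions to these are listed below, where $e$ is the excess of the longer job and $\lambda$ is the length of the shorter one.
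\begin{center}
\begin{tabular}{l|cc}
pair & $g_2-X$ & $g_4-(Z-d_3)$\\\hline
critical $\{34,25\}$ & $e+\lambda$ & $-e$\\
critical $\{14,25\}$ & $e$ & $-e$\\
right donor $\{14,23\}$ & $-e$ & $e+\lambda$\\
right donor $\{14,25\}$ & $-e$ & $e$\\
right donor $\{14,35\}$ & $-e-\lambda$ & $e+\lambda$
\end{tabular}
\end{center}
Summing over all pairs on the left gives $g_2-X\ge e_{25}+\gamma-e_{14}-\beta_{35}\ge0$. Including the slack of the left donors, it also gives $g_4-(Z-d_3)\ge e_{34}+e_{14}-e_{25}$, which is nonnegative by \eqref{eq:excess}. The right side contains only pairs in standard placement. Again all conditions hold.
\end{proof}

\section{Classification}\label{sec:class}
If $S$ is hard on $m'$ machines and $q\in S$, then $S$ is hard on $m'+q$ machines. To see this, add one job of size $q$ and processing time $W$. We call this \emph{padding}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
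Lemmas \ref{lem:i}, \ref{lem:ii} and \ref{lem:53} give the algorithms. For the converse, let $x_y:=\lfloor(m-yb)/a\rfloor$ and $\delta_y:=x_y-x_{y+1}\ge1$. For each fixed $t$, the differences $x_y-x_{y+t}$ lie in $\{\lfloor tb/a\rfloor,\lceil tb/a\rceil\}$, so they differ by at most one. By Lemma \ref{lem:hard} and padding, the problem is strongly NP-hard in the following two situations.
\begin{enumerate}
\item[($\alpha$)] We have $x_y\ge1$ and $\delta_y\ge2$ for some $y\ge2$. Then (H1) holds for $m-(x_y-1)a-(y-2)b$ machines.
\item[($\beta$)] We have $x_1\ge2$, and $\delta_1\ge3$ or $(\delta_0,\delta_1)=(1,2)$. Then (H2) holds for $m-(x_1-2)a$ machines.
\end{enumerate}
Suppose that none of ($\alpha$), ($\beta$) and (i) holds. We show that (ii) holds.

If $k=1$, then $x_2<0$, and $x_1\ge2$ because (i) fails. This gives ($\beta$), so $k\ge2$. As $x_{k+1}<0$ and ($\alpha$) fails, we have $x_k=0$ and $\delta_y=1$ for $2\le y<k$. Thus $x_y=k-y$ for $2\le y\le k$, and $x_1=k-2+\delta_1$. As ($\beta$) fails, $\delta_1\le2$.

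If $\delta_1=1$, then $\delta_0\le2$ and $r=x_0\in\{k,k+1\}$. Since $x_y=k-y$ for $1\le y\le k$, the triple is harmonic.

If $\delta_1=2$, then $x_1\ge2$, and so $\delta_0\in\{2,3\}$. For $k=2$, the sequence $(x_0,x_1,x_2)$ is $(4,2,0)$ or $(5,2,0)$. For $k\ge3$, we have $\delta_2=1$ and hence $\delta_0=2$. For $k=3$, this gives $(x_0,\dots,x_3)=(5,3,1,0)$. These three cases are harmonic and appear in (ii). For $k\ge4$, we would get $x_0-x_2=4$ and $x_2-x_4=2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
Jobs of size $m$ run alone and can be processed first, so we ignore them. If only size $1$ remains, $m$ rows suffice. The sizes $\{1,m-1\}$ with $m\ge3$ satisfy (i), and the sizes $\{1,2\}$ with $m=4$ satisfy (ii).

In every other case, $S$ contains a size $q$ with $2\le q\le m-2$. If $q\ge3$, then $\{1,q\}$ satisfies (H2) on $q+2$ machines. If $q=2$ and $m\ge5$, then $\{1,2\}$ satisfies (H1) on five machines. In both cases, padding with jobs of size $1$ gives hardness on $m$ machines. If $m=4$, then $S\supseteq\{1,2,3\}$, and Theorem \ref{thm:one} applies.
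\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
No pair of sizes satisfies (i). So if some pair $\{a,b\}$ violates (ii), the problem is hard by Theorem \ref{thm:two}. Otherwise $\lfloor m/q\rfloor\in\{r,r-1\}$ for all $q\in S$, because $\lfloor m/q\rfloor\ge4$. Then any $r-1$ jobs fit together, and no $r+1$ jobs do. As all pairs $\{a,b\}$ are harmonic, $r$ jobs fit together exactly if each of their sizes satisfies $\lfloor m/q\rfloor=r$. We can therefore replace these sizes by $a$, and all other sizes by $\max S$, without changing the feasible schedules. Lemma \ref{lem:ii} applies to the resulting instance.
\end{proof}

\section{Conclusion}
On four machines, a single job of size $3$ makes the difference between a pseudo-polynomial algorithm and strong NP-completeness. We have also determined the complexity of $\PS$ whenever $1\in S$, $|S|=2$ or $m\ge4\max S$.

We have not obtained a classification of all pairs $(m,S)$. In the remaining cases, $S$ has at least three sizes, $1\notin S$, $m<4\max S$, and every two sizes of $S$ are tractable on their own. One example is $m=12$ with $S=\{3,4,8\}$. The case $m=4$ with $S=\{1,2,3\}$ shows that pairs of sizes do not determine the answer in general. Finally, the schedules in Section \ref{sec:one} use the machines $3$ and $0$ together. They are not contiguous, so Theorem \ref{thm:one} makes no statement about Strip Packing.

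\end{document}
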